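\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Large Sets of Mutually Unbiased Bases in Dimensions That Are Not Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, plateaued functions with disjoint Walsh supports are used to construct a linear number of mutually unbiased bases in dimensions that are not prime powers. The known general constructions give at most $\sqrt d+1$ bases in such a dimension $d$, and only six when $d=5\cdot 2^t$. We construct $d/320+1$ bases in dimension $d=5\cdot2^t$ for every $t\ge15$. There are never more than $d+1$, so this determines the order of magnitude of the maximum. Linear growth is also proved for $d=n2^t$ whenever $n$ is a fixed product of numbers of the form $4^k+1$. These bases are explicit and, apart from the standard basis, consist of normalized sequences over $\{\pm1,\pm\ii\}$. A modification based on nets shows that, for every prime $p\equiv1\pmod 4$, the number of bases is unbounded among the dimensions divisible by $p$ but not by $p^2$.
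\end{abstract}

\section{Introduction}

Quantum state determination, quantum key distribution and the design of spreading sequences all require many orthonormal bases with the smallest possible correlation between them. Two orthonormal bases of $\C^d$ are called \emph{unbiased} if $|\langle u,v\rangle|=d^{-1/2}$ for every $u$ in the first and every $v$ in the second. Let $N(d)$ denote the maximum number of mutually unbiased bases of $\C^d$. One always has $N(d)\le d+1$, and equality holds when $d$ is a prime power \cite{Iv,WF,CCKS}. The behaviour of $N(d)$ in the remaining dimensions is a long-standing open problem, surveyed in \cite{DEBZ,MW}.

Two general methods are available for these dimensions. Tensor products give $N(d_1d_2)\ge\min\{N(d_1),N(d_2)\}$, and hence
\begin{equation}\label{eq:prod}
N(p_1^{a_1}\cdots p_l^{a_l})\ \ge\ 1+\min_j p_j^{a_j}
\end{equation}
for distinct primes $p_j$ \cite{Za,KR}. Bases obtained by partitioning a nice error basis cannot improve on (\ref{eq:prod}) \cite{ACW}. The second method, due to Wocjan and Beth \cite{WB}, turns $w$ mutually orthogonal Latin squares of order $q$ into $w+2\le q+1$ bases in the square dimension $q^2$. If $d$ is not a prime power, no combination of the two methods yields more than $\sqrt d+1$ bases. If a prime $p$ divides $d$ exactly once, no combination yields more than $p+1$. To our knowledge, the value $\sqrt d+1$ has not been exceeded in any dimension that is not a prime power, and the order of magnitude of $N(d)$ has not been determined along any infinite sequence of such dimensions.

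Our goal is to decide whether a linear number of mutually unbiased bases can exist outside the prime powers. We show that it can:
\begin{equation}\label{eq:main}
\frac{d}{320}+1\ \le\ N(d)\ \le\ d+1\qquad\text{for } d=5\cdot2^t,\ t\ge15 .
\end{equation}

The starting point is the design of orthogonal sets of sequences for CDMA systems by Zhang, Xie and Pasalic \cite{ZXP}. They take plateaued functions from the Maiorana--McFarland class, whose Walsh supports can be prescribed, multiply them by Hadamard sequences, and lengthen them by bent concatenation. The positions of the supports then decide which correlations vanish. We use this control of the supports for a different purpose. If the supports of several functions partition the space, exactly one function contributes to each Walsh coefficient, so the functions may be given \emph{arbitrary} signs without changing the modulus of the sum. The signs can therefore be read from a Hadamard matrix whose order is not a power of two.

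One such partition of a binary space cannot produce an odd factor. We use two, with $4$ and $16$ parts, and arrange that one contributes a real number and the other a purely imaginary number. The sum again has constant modulus, and there are now $20$ signs to choose. The factor $\ii$ between the two contributions must be present for all pairs of bases at once. We obtain it from a property of the $\Z_4$-Kerdock sets of \cite{CCKS}, proved in Lemma~\ref{lem:phase}. Some ingredients have classical precedents. Blocks with disjoint spectra underlie the difference sets of McFarland \cite{Mc} and of Davis and Jedwab \cite{DJ}. A real and an imaginary part are combined in the complex Hadamard matrix $C+\ii I$ formed from a symmetric conference matrix $C$.

The remaining sections are arranged as follows. Section~\ref{sec:prel} collects the required facts on sequences and quadratic forms. Section~\ref{sec:main} gives the basic construction and proves (\ref{eq:main}). Two modifications that reach further dimensions, and a comparison with the earlier methods, are given in Section~\ref{sec:modif}. Section~\ref{sec:alph} discusses the limits imposed by the alphabet, and Section~\ref{sec:conc} concludes the paper.

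\section{Preliminaries}\label{sec:prel}

A \emph{sequence} of length $d$ is a vector in $\C^d$ whose entries have modulus one. We write $\langle u,v\rangle=\sum_x u(x)\overline{v(x)}$ and $\ii=\sqrt{-1}$. A \emph{Hadamard matrix} is a square matrix with entries $\pm1$ and pairwise orthogonal rows.

\begin{definition}
A \emph{full orthogonal set} consists of $d$ pairwise orthogonal sequences of length $d$. Two full orthogonal sets are \emph{unbiased} if $|\langle u,v\rangle|=\sqrt d$ for all $u$ in the first and $v$ in the second.
\end{definition}

After division by $\sqrt d$, a full orthogonal set is an orthonormal basis unbiased to the standard basis. Thus $M$ pairwise unbiased full orthogonal sets give $N(d)\ge M+1$.

The Walsh transform of $f:\F^s\to\F$ is $W_f(\beta)=\sum_x(-1)^{f(x)+\beta\cdot x}$, and the \emph{Walsh support} of $f$ is the set where $W_f\neq0$. The function is \emph{plateaued} if $|W_f|$ is constant on its Walsh support, and \emph{bent} if $|W_f|$ is constant on $\F^s$. The functions in the next lemma are the blocks of a Maiorana--McFarland function to which a bent function in separate variables has been added, as in \cite[Construction 2]{ZXP}.

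\begin{lemma}\label{lem:MM}
Let $a\ge1$ and $k\ge0$. For $y\in\F^a$ let
\[
f_y(x_1,x_2,x_3)=y\cdot x_1+x_2\cdot x_3,\qquad (x_1,x_2,x_3)\in\F^a\times\F^k\times\F^k .
\]
The functions $f_y$ are plateaued, and their Walsh supports partition the space. For every $\beta$ and every choice of signs $\sigma(y)\in\{\pm1\}$,
\[
\sum_{y\in\F^a}\sigma(y)\,W_{f_y}(\beta)=\pm2^{a+k}.
\]
\end{lemma}

\begin{proof}
Write $\beta=(\beta_1,\beta_2,\beta_3)$. The sum over $x_1$ equals $2^a$ if $y=\beta_1$ and $0$ otherwise. The sum over $(x_2,x_3)$ equals $2^k(-1)^{\beta_2\cdot\beta_3}$.
\end{proof}

\begin{definition}
Let $V$ be a finite vector space over $\F$ and let $B$ be a symmetric bilinear form on $V$. A map $Q:V\to\Z_4$ is a \emph{$\Z_4$-form with bilinear form $B$} if
\[
Q(x+y)=Q(x)+Q(y)+2B(x,y)\qquad\text{for all }x,y\in V .
\]
We call $B$ \emph{odd} if $B(x,x)=1$ for some $x\in V$.
\end{definition}

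The following facts are standard, see for instance \cite{Sc}.

\begin{lemma}\label{lem:Z4}
Let $B$ be a symmetric bilinear form on $V$.
\begin{enumerate}[i)]
\item There is a $\Z_4$-form with bilinear form $B$. Any two such forms differ by $2\lambda$ for a linear map $\lambda:V\to\F$.
\item Every such form $Q$ satisfies $Q(0)=0$ and $Q(x)\equiv B(x,x)\pmod 2$.
\item If $B$ is nondegenerate, then $\big|\sum_{x\in V}\ii^{Q(x)}\big|^2=|V|$.
\item Any two nondegenerate odd symmetric bilinear forms of the same dimension are isometric.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ In coordinates, lift $B$ to a symmetric integer matrix and put $Q(x)=x^TBx \bmod 4$. This does not depend on the integer lift of $x$. The difference of two forms is an additive map $V\to\Z_4$, so its values lie in $\{0,2\}$.

$ii)$ Put $x=y=0$, and then $y=x$, in the definition.

$iii)$ The left side equals $\sum_{w,x}\ii^{Q(x+w)-Q(x)}=\sum_w\ii^{Q(w)}\sum_x(-1)^{B(x,w)}=|V|$.

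$iv)$ By a theorem of Albert \cite{Al}, every such form has an orthonormal basis.
\end{proof}

Throughout, $\K$ is the field with $2^m$ elements and $\Tr:\K\to\F$ is the trace. The form $\Tr(xy)$ is nondegenerate. It is odd because $\Tr(x^2)=\Tr(x)$. Every linear map $\K\to\F$ has the form $x\mapsto\Tr(\eta x)$ with $\eta\in\K$.

We also need a Hadamard matrix of order $4(4^k+1)$ for each $k\ge1$. Let $(X,Y)$ be a Golay pair of length $4^k$. The aperiodic autocorrelations of the four sequences $(X,1)$, $(X,-1)$, $(Y,1)$, $(Y,-1)$ sum to zero at every nonzero shift. Their circulant matrices, inserted in the Goethals--Seidel array \cite{GS}, give the required matrix. For $k=1$ one may also take Paley's matrix of order $20$.

\section{Plateaued functions and unbiased sets of sequences}\label{sec:main}

In this section we first build a finite object, called a seed, from two families of plateaued functions. We then show that a seed of size $r$ yields $2^m$ pairwise unbiased full orthogonal sets of length $r2^m$ for every large $m$. The size $r$ does not grow with $m$, which is why the number of sets is linear in the length.

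\subsection{Construction of a large family of unbiased sets}

\begin{definition}\label{def:seed}
A \emph{seed} of size $r$ and dimension $e$ is a triple $(P,S,U)$. Here $P$ is a $\Z_4$-form on $V=\F^e$ whose bilinear form is nondegenerate and odd, $S$ is a subset of $V$ with $r$ elements, and $U$ is a Hadamard matrix of order $r$ with columns indexed by $S$. We require that
\begin{equation}\label{eq:seed}
\Big|\sum_{\delta\in S}u(\delta)\,u'(\delta)\,\ii^{-P(\delta)}(-1)^{\lambda(\delta)}\Big|^2=r
\end{equation}
for all rows $u,u'$ of $U$, equal or not, and all linear maps $\lambda:V\to\F$.
\end{definition}

\begin{construction}\label{con:seed}
Let $k\ge1$ and $s=2k+2$. On $V=\F\times\F^s\times\F^s$ define
\[
P(b,y,x)=b+2\,(y\cdot x)\in\Z_4,
\]
where $b$ is read as the integer $0$ or $1$. Let $I$ be the disjoint union of $I_0=\F^2$ and $I_1=\F^s$, so that $|I|=4(4^k+1)$. For $y\in I$ and $x=(x_1,x_2,x_3)\in\F^2\times\F^k\times\F^k=\F^s$ put
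\[
p(y,x)=\begin{cases}
\big(0,\ (y,x_2,\mathbf 0_k),\ (x_1,x_3,\mathbf 0_k)\big), & y\in I_0,\\[2pt]
(1,\ y,\ x), & y\in I_1 .
\end{cases}
\]
Let $S=\{p(y,x): y\in I,\ x\in\F^s\}$. Take a Hadamard matrix $h$ of order $|I|$ with columns indexed by $I$. For each row index $j$ of $h$ and each $\alpha\in\F^s$, let $U$ have the row
\[
u_{j,\alpha}\big(p(y,x)\big)=h(j,y)\,(-1)^{\alpha\cdot x}.
\]
\end{construction}

\begin{lemma}\label{lem:seed}
The triple $(P,S,U)$ of Construction~\ref{con:seed} is a seed of size $r=4^{k+2}(4^k+1)$ and dimension $e=4k+5$.
\end{lemma}

\begin{proof}
The map $P$ is a $\Z_4$-form with bilinear form $bb'+y\cdot x'+y'\cdot x$, which is nondegenerate and odd. The dimension of $V$ is $2s+1=4k+5$. The points $p(y,x)$ are distinct, so $|S|=2^s|I|=r$. The matrix $U$ is the Kronecker product of $h$ and a Sylvester matrix, so it is a Hadamard matrix. Moreover,
\[
\ii^{-P(p(y,x))}=\begin{cases}
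(-1)^{y\cdot x_1+x_2\cdot x_3}, & y\in I_0,\\
-\ii\,(-1)^{y\cdot x}, & y\in I_1 .
\end{cases}
\]
Fix rows $u_{j,\alpha}$, $u_{j',\alpha'}$ and a linear map $\lambda$. For $g\in\{0,1\}$, the map $p$ is affine on $I_g\times\F^s$. Hence on this set
\[
\lambda(p(y,x))=\mu_g(y)+\nu_g\cdot x,
\]
where $\nu_g\in\F^s$ does not depend on $y$. Put $\beta_g=\alpha+\alpha'+\nu_g$, and put $\sigma(y)=h(j,y)h(j',y)(-1)^{\mu_g(y)}$ for $y\in I_g$. The sum in (\ref{eq:seed}) is then
\[
\sum_{y\in I_0}\sigma(y)\sum_{x}(-1)^{y\cdot x_1+x_2\cdot x_3+\beta_0\cdot x}
\;-\;\ii\sum_{y\in I_1}\sigma(y)\sum_{x}(-1)^{y\cdot x+\beta_1\cdot x}.
\]
By Lemma~\ref{lem:MM} with parameters $(2,k)$, the first double sum is $\pm2^{k+2}$. By the same lemma with parameters $(s,0)$, the second is $\pm2^s$. The squared modulus is therefore $4^{k+2}+4^{2k+2}=r$.
\end{proof}

Next we produce the phases $\ii^{-P(\delta)}$ in (\ref{eq:seed}). For each $c\in\K$, fix a $\Z_4$-form $Q_c$ on $\K$ with bilinear form $\Tr(c^2xy)$. For $c,a,\delta\in\K$ define a sequence of length $2^m$ by
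\begin{equation}\label{eq:v}
v^{\delta}_{c,a}(x)=\ii^{Q_c(x)}(-1)^{\Tr((a+c\delta)x)},\qquad x\in\K .
\end{equation}
For fixed $c$ and $\delta$, the orthogonality of additive characters gives
\begin{equation}\label{eq:orth}
\langle v^\delta_{c,a},v^\delta_{c,a'}\rangle=\begin{cases}2^m,&a=a',\\0,&a\ne a'.\end{cases}
\end{equation}
For $\delta=0$ these are the familiar unbiased sets in dimension $2^m$ \cite{WF,CCKS}. Changing $\delta$ only relabels the sequences inside each set, by a translation that depends on $c$. The next lemma describes the effect of this relabelling on the inner products.

\begin{lemma}\label{lem:phase}
Let $c,c',a,a'\in\K$ with $c\neq c'$. There exist $z\in\C$ with $|z|=2^{m/2}$ and $\tau\in\K$ such that
\[
\langle v^\delta_{c,a},v^\delta_{c',a'}\rangle=z\;\ii^{-Q_1(\delta)}(-1)^{\Tr(\tau\delta)}\qquad\text{for all }\delta\in\K .
\]
\end{lemma}

\begin{proof}
Let $\theta=c+c'\ne0$ and $Q=Q_c-Q_{c'}$. Since $c^2+c'^2=\theta^2$, the map $Q$ is a $\Z_4$-form with the nondegenerate bilinear form $\Tr(\theta^2xy)$. Put
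\[
w_0=(a+a')/\theta^2,\qquad w=w_0+\delta/\theta .
\]
Then $a+a'+\theta\delta=\theta^2w$, and so
\[
\langle v^\delta_{c,a},v^\delta_{c',a'}\rangle
=\sum_x\ii^{Q(x)+2\Tr(\theta^2wx)}
=\sum_x\ii^{Q(x+w)-Q(w)}
=\ii^{-Q(w)}\sum_x\ii^{Q(x)} .
\]
Furthermore,
\[
Q(w)=Q(w_0)+Q(\delta/\theta)+2\Tr(\theta w_0\delta).
\]
The map $\delta\mapsto Q(\delta/\theta)$ is a $\Z_4$-form whose bilinear form is $\Tr(\delta\delta')$, whatever the value of $\theta$. By Lemma~\ref{lem:Z4}~$i)$ it equals $Q_1(\delta)+2\Tr(\eta\delta)$ for some $\eta\in\K$. The claim follows with $\tau=\eta+\theta w_0$ and $z=\ii^{-Q(w_0)}\sum_x\ii^{Q(x)}$. Neither depends on $\delta$, and $|z|=2^{m/2}$ by Lemma~\ref{lem:Z4}~$iii)$.
\end{proof}

\begin{construction}\label{con:main}
Let $(P,S,U)$ be a seed of size $r$ and dimension $e$, let $B$ be the bilinear form of $P$, and let $m\ge e$. The orthogonal sum of $B$ and the dot product on $\F^{m-e}$ is nondegenerate and odd. By Lemma~\ref{lem:Z4}~$iv)$ there is therefore a linear map $\varphi:V\to\K$ with
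\[
\Tr\big(\varphi(\delta)\varphi(\delta')\big)=B(\delta,\delta')\qquad\text{for all }\delta,\delta'\in V.
\]
For $c,a\in\K$ and each row $u$ of $U$, define a sequence of length $d=r2^m$ by
\[
\xi_{c,u,a}(\delta,x)=u(\delta)\,v^{\varphi(\delta)}_{c,a}(x),\qquad(\delta,x)\in S\times\K .
\]
For $c\in\K$ let $\mathcal S_c=\{\xi_{c,u,a}: u\text{ a row of }U,\ a\in\K\}$.
\end{construction}

\begin{theorem}\label{th:main}
Let the $2^m$ sets $\mathcal S_c$ be defined as in Construction~\ref{con:main}, with $d=r2^m$. Then
\begin{enumerate}[i)]
\item each $\mathcal S_c$ is a full orthogonal set of sequences over $\{\pm1,\pm\ii\}$;
\item $\mathcal S_c$ and $\mathcal S_{c'}$ are unbiased whenever $c\ne c'$, so that $N(r2^m)\ge2^m+1$;
\item for every $k\ge1$ and every $t\ge6k+9$,
\[
N\big((4^k+1)\,2^t\big)\ \ge\ 2^{\,t-2k-4}+1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For all choices of the indices,
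\begin{equation}\label{eq:ip}
\langle\xi_{c,u,a},\xi_{c',u',a'}\rangle=\sum_{\delta\in S}u(\delta)u'(\delta)\,\big\langle v^{\varphi(\delta)}_{c,a},v^{\varphi(\delta)}_{c',a'}\big\rangle .
\end{equation}

$i)$ Let $c=c'$. By (\ref{eq:orth}), the right side of (\ref{eq:ip}) is $0$ if $a\ne a'$, and it is $2^m\langle u,u'\rangle$ if $a=a'$. Thus it vanishes unless $(u,a)=(u',a')$. There are $r2^m=d$ pairs $(u,a)$, and the entries of the sequences are visibly powers of $\ii$.

$ii)$ Let $c\ne c'$, and take $z$ and $\tau$ from Lemma~\ref{lem:phase}. The $\Z_4$-forms $Q_1\circ\varphi$ and $P$ both have the bilinear form $B$. Hence $Q_1\circ\varphi=P+2\lambda_0$ for a linear map $\lambda_0:V\to\F$. With $\lambda(\delta)=\lambda_0(\delta)+\Tr(\tau\varphi(\delta))$, the right side of (\ref{eq:ip}) becomes
\[
z\sum_{\delta\in S}u(\delta)u'(\delta)\,\ii^{-P(\delta)}(-1)^{\lambda(\delta)} .
\]
By (\ref{eq:seed}) its modulus is $2^{m/2}\sqrt r=\sqrt d$. Adding the standard basis gives $2^m+1$ mutually unbiased bases.

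$iii)$ Apply $ii)$ to the seed of Lemma~\ref{lem:seed} with $m=t-2k-4$. The condition $m\ge4k+5$ is equivalent to $t\ge6k+9$.
\end{proof}

The case $k=1$ of part $iii)$ is the lower bound in (\ref{eq:main}).

\begin{remark}
Two features of the construction deserve comment.
\begin{enumerate}[i)]
\item Nothing is assumed about $h$ beyond the orthogonality of its rows and the fact that its entries are $\pm1$. This freedom comes from the disjoint Walsh supports, and it is what allows an odd factor in $d$.
\item The number $z$ and the element $\tau$ vary with the pair of sequences, and we have no control over them. The form $Q_1$ does not vary. This uniformity lets one seed serve all pairs $c\neq c'$, and it rests on the identity $(c+c')^2=c^2+c'^2$.
\end{enumerate}
\end{remark}

\subsection{Illustrating the construction in dimension $5\cdot2^{15}$}

We now spell out the smallest case of Theorem~\ref{th:main}.

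\begin{example}
Let $k=1$, so that $s=4$, $e=9$ and $h$ has order $20$. The set $S$ consists of $20$ blocks with $16$ points each, and $r=320$. Table~\ref{tab:seed} lists the two kinds of blocks, with the coordinates of $x\in\F^4$ written as $x^{(1)},\dots,x^{(4)}$. At every frequency exactly one block of each kind contributes. The sum in (\ref{eq:seed}) is therefore one of the numbers $\pm8\pm16\ii$, and $8^2+16^2=320$.

\begin{table}[ht]
\caption{The blocks of the seed of size $320$}\label{tab:seed}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Index & Blocks & Function on a block & Walsh support & Contribution\\\hline
$y\in I_0$ & $4$ & $y\cdot(x^{(1)},x^{(2)})+x^{(3)}x^{(4)}$ & $4$ points & $\pm8$\\\hline
$y\in I_1$ & $16$ & $y\cdot x$ & $1$ point & $\pm16\,\ii$\\\hline
\end{tabular}
\end{center}
\end{table}

Taking $m=9$, we obtain $513$ mutually unbiased bases in dimension $d=320\cdot512=163840$. For comparison, (\ref{eq:prod}) gives $6$ bases, the method of \cite{WB} does not apply, and $\sqrt d<405$.
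\end{example}

\section{Extending the range of dimensions}\label{sec:modif}

Theorem~\ref{th:main} covers the odd parts $4^k+1$. In this section we give two modifications that reach other odd parts. The first keeps the number of bases linear. The second applies more widely but gives fewer bases.

\subsection{Products of seeds}

Tensoring two families of unbiased bases multiplies the dimensions without increasing the number of bases, so it destroys linear growth. This loss is avoided by tensoring the seeds and using a single field $\K$.

\begin{theorem}\label{th:prod}
Let $n=\prod_{j=1}^l(4^{k_j}+1)$ with all $k_j\ge1$, and let $\kappa=\sum_j(2k_j+4)$. Then
\[
N(n2^t)\ \ge\ 2^{\,t-\kappa}+1\qquad\text{for all }t\ge\sum_j(6k_j+9).
\]
In particular, $N(n2^t)=\Theta(2^t)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $(P_1,S_1,U_1)$ and $(P_2,S_2,U_2)$ be seeds on $V_1$ and $V_2$. On $V_1\times V_2$ take the form $P_1(\delta_1)+P_2(\delta_2)$, the set $S_1\times S_2$ and the matrix $U_1\otimes U_2$. The bilinear form is again nondegenerate and odd. Every linear map on $V_1\times V_2$ is a sum of linear maps on the factors, so the sum in (\ref{eq:seed}) is the product of the corresponding sums for the two seeds. We thus obtain a seed, whose size is the product of the sizes and whose dimension is the sum of the dimensions.

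By Lemma~\ref{lem:seed} there is consequently a seed of size $n2^\kappa$ and dimension $\sum_j(4k_j+5)$. Now apply Theorem~\ref{th:main}~$ii)$ with $m=t-\kappa$.
\end{proof}

\subsection{Replacing the plateaued functions by nets}

A \emph{net} of order $q$ is a set of $q^2$ points with several partitions, called classes, into $q$ lines of size $q$, such that lines from different classes meet in exactly one point. Nets were used for unbiased bases in \cite{WB}. Here the unique intersection point takes over the role of the disjoint Walsh supports. We need two known results.
\begin{itemize}
\item For every $M$ and all sufficiently large $q$, there is a net of order $q$ with $M+1$ classes \cite{CES}.
\item For every positive integer $a$ and all sufficiently large $t$, there is a Hadamard matrix of order $a2^t$ \cite{Se}.
\end{itemize}

\begin{construction}\label{con:net}
Let $A_0,A_1,M$ be positive integers. Choose a power of two $T$ for which there is a Hadamard matrix $h$ of order $n=(A_0^2+A_1^2)T$. For a second power of two $W$ and $g\in\{0,1\}$ put
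\[
n_g=A_g^2T,\qquad L_g=A_{1-g}W,\qquad q_g=n_gL_g,\qquad R=A_0^2A_1^2TW^2=n_gL_g^2 .
\]
Take $W$ so large that, for both values of $g$, there are a Hadamard matrix $H_g$ of order $L_g$ and a net of order $q_g$ with $M+1$ classes. Let $2^m\ge M$, and label the first $M$ classes of both nets by the same $M$ elements $c\in\K$.

In net $g$, group the lines of the last class into $n_g$ blocks of $L_g$ lines each. Every block has $R$ points, and it meets each line of a class $c$ in $L_g$ points. For each $g$ and $c$, number the $R$ pairs (line of class $c$, row of $H_g$) by $b=1,\dots,R$. For a block $y$ of net $g$, let $\rho^y_{c,b}\in\mathbb R^R$ be the vector on $y$ that carries the given row, divided by $\sqrt{L_g}$, on the points of the given line in $y$, and is zero elsewhere.

Index the columns of $h$ by the $n_0+n_1=n$ blocks, and let $g(y)$ denote the net containing $y$. Put $\delta_0=0$ and choose $\delta_1\in\K$ with $\Tr(\delta_1)=1$. For each row index $j$ of $h$ define
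\[
\psi_{c,j,b,a}=\frac1{\sqrt{n2^m}}\ \bigoplus_y\ h(j,y)\;\rho^y_{c,b}\otimes v^{\delta_{g(y)}}_{c,a}\ \in\ \C^d,\qquad d=nR2^m .
\]
\end{construction}

\begin{theorem}\label{th:net}
\begin{enumerate}[i)]
\item The sets $\{\psi_{c,j,b,a}\}_{j,b,a}$ of Construction~\ref{con:net} are $M$ mutually unbiased bases of $\C^d$.
\item For all positive integers $A_0,A_1$, we have $N\big((A_0^2+A_1^2)A_0^2A_1^2\,2^t\big)\to\infty$ as $t\to\infty$.
\item For every prime $p\equiv1\pmod4$, the function $N$ is unbounded on the integers divisible by $p$ but not by $p^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ For fixed $c$ and $y$, the vectors $\rho^y_{c,b}$ are orthonormal. Together with (\ref{eq:orth}) and the orthogonality of the rows of $h$, this shows that the $d$ vectors with a given $c$ are orthonormal.

Let $c\ne c'$. In net $g$, the lines specified by $(c,b)$ and $(c',b')$ meet in exactly one point. Hence $\langle\rho^y_{c,b},\rho^y_{c',b'}\rangle$ is $\pm1/L_g$ for one block $y$ of that net and zero for its other blocks. By Lemma~\ref{lem:Z4}~$ii)$, $Q_1(\delta_0)=0$ and $Q_1(\delta_1)$ is odd. Lemma~\ref{lem:phase} therefore gives
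\[
\langle\psi_{c,j,b,a},\psi_{c',j',b',a'}\rangle=\frac{z}{n2^m}\Big(\pm\frac1{L_0}\pm\frac{\ii}{L_1}\Big),\qquad|z|^2=2^m .
\]
Since $L_0^{-2}+L_1^{-2}=(n_0+n_1)/R=n/R$, the squared modulus is $1/(nR2^m)=1/d$.

$ii)$ We have $d=(A_0^2+A_1^2)A_0^2A_1^2\,T^2W^2\,2^m$. The numbers $T$ and $W$ depend only on $A_0$, $A_1$ and $M$, and every $m\ge1$ with $2^m\ge M$ is allowed. So for each $M$ there are at least $M$ bases for all large $t$.

$iii)$ Write $p=A_0^2+A_1^2$. Then $p$ does not divide $2A_0A_1$, and $ii)$ applies.
\end{proof}

\subsection{Comparison to other designs}

Table~\ref{tab:comp} compares our bounds with what can be obtained by combining the prime-power constructions, tensor products and Latin squares. In the first four rows the new bound is within a constant factor of the upper bound $d+1$.

\begin{table}[ht]
\caption{Numbers of mutually unbiased bases}\label{tab:comp}
\begin{center}
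\begin{tabular}{|c|c|c|c|}
\hline
Dimension $d$ & Methods of \cite{WF,Za,KR,WB} & This paper & Theorem\\\hline
$5\cdot2^t,\ t\ge15$ & $6$ & $2^{t-6}+1$ & \ref{th:main}\\\hline
$17\cdot2^t,\ t\ge21$ & $18$ & $2^{t-8}+1$ & \ref{th:main}\\\hline
$65\cdot2^t,\ t\ge27$ & $6$ & $2^{t-10}+1$ & \ref{th:main}\\\hline
$25\cdot2^t,\ t\ge30$ & $\le\sqrt d+1$ & $2^{t-12}+1$ & \ref{th:prod}\\\hline
$117\cdot2^t$ & $\le14$ & unbounded & \ref{th:net}\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Quaternary sequences and sums of two squares}\label{sec:alph}

In the language of spreading sequences, Theorem~\ref{th:main} gives $d/320$ full orthogonal sets of quaternary sequences of length $d=5\cdot2^t$, with cross-correlation of modulus exactly $\sqrt d$. By Parseval's equation, no two full orthogonal sets can have a smaller maximum cross-correlation.

The alphabet restricts the possible lengths. If two sets of binary sequences are unbiased, then $\sqrt d$ is an integer. Binary sequences are therefore excluded at length $5\cdot2^t$. If two sets of quaternary sequences are unbiased, then $d$ is the norm of a Gaussian integer, and so it is a sum of two squares; see also \cite{BK}. For the same reason the size of a seed is a sum of two squares. The lengths $3\cdot2^t$ and $7\cdot2^t$ thus cannot be reached by Construction~\ref{con:main}.

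This obstruction says nothing about $13\cdot2^t$. A single seed of size $13\cdot2^j$ would give linear growth there as well, by Theorem~\ref{th:main}. We do not know whether such a seed exists, and we leave the determination of all seed sizes as an open problem.

\section{Conclusions}\label{sec:conc}

We have shown that a linear number of mutually unbiased bases can exist in dimensions that are not prime powers. In particular, $N(d)\ge d/320+1$ for $d=5\cdot2^t$ and all $t\ge15$, where the earlier general methods give six bases. Our results do not produce a complete set of $d+1$ bases in any new dimension, and they give no information when $d\equiv2\pmod4$. We do not claim that the constant $1/320$ is optimal.

\end{document}
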